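\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\proof}{{\sc Proof.} \quad}
\newcommand{\qed}{\hfill$\Box$ \vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bO}{\bar\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\tm}{T_{\max}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\ddt}{\frac{d}{dt}}
\begin{document}
\title{Boundedness and global solvability in a predator-taxis system with Lotka--Volterra interaction\\ and arbitrarily strong evasion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper studies the Neumann problem for
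\[
\left\{\begin{array}{l}
u_t=d_1\Delta u+\chi\nabla\cdot(u\nabla v)+f(u)-auv+\rho v,\\[1mm]
v_t=d_2\Delta v+v(\sigma-\kappa v+bu)
\end{array}\right.
\]
in a smoothly bounded domain $\Omega\subset\R^N$, $N\ge2$. The system describes prey that flee from predators, or susceptible individuals that avoid infected ones, when encounters obey the law of mass action.

Since the growth rate of $v$ is unbounded, the comparison principle gives no bound for $v$. Moreover, the energy functional known from prey-taxis acquires a production term. We add a mixed integral to this functional and show that in every dimension, and for every $\chi>0$, the production is then dominated by a multiple of $\io u^2$.

For $N=2$ we conclude that all solutions are global, classical and bounded, and that they eventually obey a bound independent of the initial data. This holds whenever
\[
\limsup_{s\to\infty}\frac{f(s)\ln s}{s^2}<0,
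\]
and so in particular for $f(s)=\lambda s-\mu s^2$ with any $\mu>0$. For arbitrary $N\ge2$ we construct global weak solutions under a slightly stronger condition, which every such logistic source still satisfies. Neither result restricts the size of $\chi$ or of the data, and $\Omega$ need not be convex.
\end{abstract}

\section{Introduction}
The subject of this work is the cross-diffusion system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
u_t=d_1\Delta u+\chi\nabla\cdot(u\nabla v)+f(u)-auv+\rho v,\qquad & x\in\Omega,\ t>0,\\[1mm]
v_t=d_2\Delta v+v(\sigma-\kappa v+bu), & x\in\Omega,\ t>0,
\end{array}\right.
\end{equation}
in a bounded domain $\Omega\subset\R^N$. If $\rho=0$ and $f(u)=\lambda u-\mu u^2$, this is the diffusive Lotka--Volterra model for a prey density $u$ and a predator density $v$, with the added feature that prey move down the gradient of $v$. This mechanism is called predator-taxis (\cite{WWS}). If $a=b$ and $\rho>0$, then (\ref{sys}) is an SIS epidemic model with mass-action incidence, recovery rate $\rho$ and demographic term $f$, in which the susceptibles $u$ avoid the infected $v$.

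\medskip
{\bf Taxis toward a consumed cue.}\quad
The opposite mechanism, in which predators move toward their prey (\cite{KO}), is well understood. Bounded solutions exist in any dimension if the taxis is weak (\cite{WSW}). In planar domains no such smallness is needed (\cite{JW}, \cite{Xiang1}), and in higher dimensions large-data weak solutions have been constructed (\cite{Win17}). Formally, prey-taxis corresponds to reversing the signs of both $\chi$ and $b$ in (\ref{sys}).

The large-data theory rests on two facts. First, the cue $v$ is then consumed, and hence bounded by comparison. Second, the cross-diffusive terms cancel in the derivative of
\begin{equation}\label{two}
\io u\ln u+\frac{\chi}{2b}\io\frac{|\nabla v|^2}{v},
\end{equation}
and the remaining coupling term
\begin{equation}\label{prod}
\frac{\chi}{2}\io\frac uv|\nabla v|^2
\end{equation}
is dissipative when $\chi<0$. This structure goes back to the analysis of oxygen consumption by bacteria (\cite{DLM}, \cite{Win12}).

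\medskip
{\bf Evasion from a proliferating cue.}\quad
Both facts are lost in (\ref{sys}). The cue now grows at the unbounded rate $bu$, and (\ref{prod}) produces energy. This also separates (\ref{sys}) from the chemorepulsion system with linear signal production, which has an exact Lyapunov functional (\cite{CLM}).

For predator-taxis, Wu, Wang and Shi \cite{WWS} obtained bounded solutions for all $\chi>0$ under hypotheses on the kinetics that are designed for saturating functional responses. Evasion mediated by an additional chemical is treated in \cite{MW}. When both taxis mechanisms are present, global solutions are known in one dimension in a weak sense (\cite{TW22}), near constant equilibria (\cite{Fuest}), and for weak taxis (\cite{WW}).

In the epidemic setting, frequency-dependent incidence was studied in \cite{LPX}. The closest earlier work that we know is that of Tao and Winkler \cite{TW23a}, on mass-action incidence in a population of constant size. Variants with saturated and with logarithmic taxis appear in \cite{TW23b} and \cite{LSTZ}.

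For the basic Lotka--Volterra case of (\ref{sys}) with $N\ge2$, we are not aware of any global existence result that admits arbitrary $\chi$ and arbitrary initial data. Our purpose is to settle this question in the plane, and to provide weak solutions in all dimensions.

\medskip
{\bf Main results.}\quad
Let $N\ge2$, and let $\Omega\subset\R^N$ be a bounded domain with smooth boundary. We supplement (\ref{sys}) with
\begin{equation}\label{ibc}
\frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0\quad\mbox{on }\pO\times(0,\infty),
\qquad u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0\quad\mbox{in }\Omega,
\end{equation}
where
\begin{equation}\label{init}
u_0,v_0\in W^{1,\infty}(\Omega)\ \mbox{ are nonnegative, with }u_0\not\equiv0\mbox{ and }v_0\not\equiv0.
\end{equation}
Throughout the paper the parameters are fixed and satisfy
\begin{equation}\label{par}
d_1,d_2,\chi,a,b>0,\quad \rho,\kappa\ge0,\quad\sigma\in\R,
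\qquad\mbox{and}\qquad \kappa>0\ \mbox{ or }\ b\rho+a\sigma<0.
\end{equation}
The last alternative is used only to bound the total population. If $\rho=0$, it says that predators either compete with each other or die out without prey. We also assume that
\begin{equation}\label{f0}
f\in C^\infty([0,\infty))\quad\mbox{with}\quad f(0)\ge0.
\end{equation}
Our first result excludes blow-up in the plane.

\begin{theo}\label{theo1}
Let $N=2$, assume (\ref{par}) and (\ref{f0}), and suppose that
\begin{equation}\label{f1}
\limsup_{s\to\infty}\frac{f(s)\ln s}{s^2}<0.
\end{equation}
Then for all $(u_0,v_0)$ as in (\ref{init}), the problem (\ref{sys}), (\ref{ibc}) has a unique global classical solution with
\[
u,v\in C^0([0,\infty);W^{1,3}(\Omega))\cap C^\infty(\bO\times(0,\infty)).
\]
Both components are positive for $t>0$ and bounded in $\Omega\times(0,\infty)$. Moreover, there is $C_\infty>0$, independent of $u_0$ and $v_0$, such that
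\begin{equation}\label{abs}
\limsup_{t\to\infty}\Big\{\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{L^\infty(\Omega)}\Big\}\le C_\infty.
\end{equation}
\end{theo}

Condition (\ref{f1}) holds for $f(s)=\lambda s-\mu s^2$, and also for $f(s)=\lambda s-\mu s^2/\ln(s+e)$, whenever $\lambda\in\R$ and $\mu>0$. Sub-logistic sources of this kind were considered for the Keller--Segel system in \cite{Xiang2}. Our second result holds in all dimensions.

\begin{theo}\label{theo2}
Let $N\ge2$, assume (\ref{par}) and (\ref{f0}), and suppose that
\begin{equation}\label{f2}
\frac{f(s)\ln s}{s^2}\to-\infty\qquad\mbox{as }s\to\infty.
\end{equation}
If $(u_0,v_0)$ satisfies (\ref{init}) and $v_0>0$ in $\bO$, then (\ref{sys}), (\ref{ibc}) has a global weak solution in the sense of Definition \ref{defw}. This solution satisfies
\begin{equation}\label{wreg}
u\ln(u+e)\in L^\infty((0,\infty);L^1(\Omega))
\quad\mbox{and}\quad
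\sqrt v\in L^\infty((0,\infty);W^{1,2}(\Omega)).
\end{equation}
\end{theo}

Two questions are left open. We do not treat the undamped case $f\equiv0$. Nor do we claim that the solutions in Theorem \ref{theo2} are smooth when $N\ge3$; compare the discussion of the three-dimensional chemorepulsion system in \cite{CFHS}.

Both theorems come from one differential inequality for
\begin{equation}\label{F}
\F(t):=1+\io(u\ln u-u+1)+\frac{\chi}{2b}\io\frac{|\nabla v|^2}{v}+\io u\ln(v+V),
\end{equation}
where $V$ is a suitably large constant. Evasion makes the last integral decrease, and where $v$ is large this decrease outweighs (\ref{prod}). Where $v$ is not large, (\ref{prod}) can be traded for $\io u^2$. The outcome is
\[
\F'+\frac1C(\F^2+\D)\le C\io u^2+C
\]
with a dissipation rate $\D$ (Lemma \ref{lemF}). No novelty is claimed for the pair (\ref{two}). A three-term functional with a mixed integral of the opposite sign, $-\io u\ln v$, was used by Lankeit \cite{Lan} for attraction with logarithmic sensitivity.

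In the plane, we split $\io u^2$ at a density level that depends on $\F$ itself, which yields a bound for $\F$ under the weak condition (\ref{f1}) (Lemma \ref{lemFb}). This bound does not directly control $v$ in $L^\infty(\Omega)$. We therefore use Trudinger's inequality to estimate $\nabla v$ (Lemma \ref{lemv}), after which a short bootstrap completes the proof. The weak solutions are obtained in Section \ref{secweak} by adding a strong artificial damping, which leaves the inequality for $\F$ intact.

\section{Local existence and basic estimates}\label{secloc}
We write $f_-:=\max\{-f,0\}$ and $\ln_+s:=\max\{\ln s,0\}$, and we set $q:=N+1$. Under (\ref{f0}) and either of (\ref{f1}) and (\ref{f2}), there is $K>0$ such that
\begin{equation}\label{K}
f(s)\le K-s\quad\mbox{for all }s\ge0
\qquad\mbox{and}\qquad
f(s)\ge-Ks\quad\mbox{for all }s\in[0,1].
\end{equation}
In Sections \ref{secloc} and \ref{secap} we assume only (\ref{f0}) and (\ref{K}). Constants may depend on $\Omega$ and on the parameters in (\ref{par}). They depend on $f$ only through $K$, and they do not depend on the initial data.

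\begin{lem}\label{lemloc}
Assume (\ref{init}). Then there are $\tm\in(0,\infty]$ and a unique classical solution of (\ref{sys}), (\ref{ibc}) with
\[
u,v\in C^0([0,\tm);W^{1,q}(\Omega))\cap C^\infty(\bO\times(0,\tm)).
\]
Both $u$ and $v$ are positive in $\bO\times(0,\tm)$, and if $\tm<\infty$, then
\begin{equation}\label{ext}
\limsup_{t\nearrow\tm}\Big\{\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,q}(\Omega)}\Big\}=\infty.
\end{equation}
\end{lem}
\proof
The diffusion matrix is triangular, with diagonal entries $d_1$ and $d_2$. Existence, uniqueness, regularity and (\ref{ext}) thus follow from Amann's theory \cite[Theorems 14.4, 14.6 and 15.5, Corollary 14.7]{Amann}. Since $f(0)\ge0$ and $\rho\ge0$, positivity follows by applying the weak and strong maximum principles, first to $v$ and then to $u$.
\qed

From now on, $(u,v)$ denotes this solution. The predation terms cancel in a weighted total mass.

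\begin{lem}\label{lemmass}
There exist $\delta>0$ and $L=L(K)>0$ such that
\begin{equation}\label{mass1}
\ddt\io(bu+av)+\delta\io(bu+av)+\frac b2\io f_-(u)\le L
\qquad\mbox{for all }t\in(0,\tm).
\end{equation}
In particular,
\begin{equation}\label{mass2}
\io(bu+av)\le e^{-\delta t}\io(bu_0+av_0)+\frac L\delta
\qquad\mbox{for all }t\in(0,\tm).
\end{equation}
\end{lem}
\proof
Integrating both equations gives
\[
\ddt\io(bu+av)=b\io f(u)+\io\big\{(b\rho+a\sigma)v-a\kappa v^2\big\}.
\]
By (\ref{par}), there are $\delta\in(0,\frac12]$ and $C_1>0$ with $(b\rho+a\sigma)s-a\kappa s^2\le C_1-\delta as$ for $s\ge0$. By (\ref{K}), we have both $f(s)\le K-s$ and $f(s)\le K-f_-(s)$, so that $f(s)\le K-\frac s2-\frac12f_-(s)$. This proves (\ref{mass1}), and (\ref{mass2}) follows by integration.
\qed

We shall use the standard estimates for the Neumann heat semigroup (\cite[Lemma 1.3]{Win10}). If $d>0$, $T>0$ and $1\le p\le r\le\infty$, then there is $C>0$ such that for all $t\in(0,T]$,
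\begin{equation}\label{heat}
\|e^{td\Delta}\varphi\|_{L^r(\Omega)}+t^{\frac12}\|\nabla e^{td\Delta}\varphi\|_{L^r(\Omega)}
\le Ct^{-\frac N2(\frac1p-\frac1r)}\|\varphi\|_{L^p(\Omega)}.
\end{equation}
By duality, for $r\in(1,\infty)$ and smooth vector fields $\psi$ with $\psi\cdot\nu=0$ on $\pO$,
\begin{equation}\label{heat2}
\|e^{td\Delta}\nabla\cdot\psi\|_{L^\infty(\Omega)}\le Ct^{-\frac12-\frac N{2r}}\|\psi\|_{L^r(\Omega)}.
\end{equation}
These estimates reduce (\ref{ext}) to a condition on $v$.

\begin{lem}\label{lemcond}
For all $R>0$ and $\tau\in(0,1]$ there is $C=C(K,R,\tau)>0$ with the following property. If $[t_0,t_0+\tau]\subset(0,\tm)$ and
\[
\|u(\cdot,t)\|_{L^1(\Omega)}+\|v(\cdot,t)\|_{W^{1,q}(\Omega)}\le R\qquad\mbox{for all }t\in[t_0,t_0+\tau],
\]
then $\|u(\cdot,t_0+\tau)\|_{L^\infty(\Omega)}\le C$.
\end{lem}
\proof
Fix $r\in(N,q)$, define $p\in(1,\infty)$ by $\frac1p=\frac1r-\frac1q$, and consider the finite number
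\[
U:=\sup_{s\in(0,\tau]}s^{\frac N2}\|u(\cdot,t_0+s)\|_{L^\infty(\Omega)}.
\]
Since $q>N$, the reaction term $f(u)-auv+\rho v\le K+\rho v$ is bounded from above in terms of $K$ and $R$. Also $\|u\nabla v\|_{L^r(\Omega)}\le R\|u\|_{L^p(\Omega)}$. We apply Duhamel's formula on $(t_0+\frac s2,t_0+s)$ and use $u\ge0$, (\ref{heat}) and (\ref{heat2}). This yields
\[
\|u(\cdot,t_0+s)\|_{L^\infty(\Omega)}\le C_1s^{-\frac N2}
+C_1\int_{s/2}^s(s-\xi)^{-\frac12-\frac N{2r}}\|u(\cdot,t_0+\xi)\|_{L^p(\Omega)}\,d\xi
\]
for all $s\in(0,\tau]$. Here
\[
\|u(\cdot,t_0+\xi)\|_{L^p(\Omega)}\le R^{\frac1p}\big(U\xi^{-\frac N2}\big)^{1-\frac1p}\le C_2U^{1-\frac1p}s^{-\frac N2}.
\]
As $\frac12+\frac N{2r}<1$, we obtain $U\le C_3+C_3U^{1-\frac1p}$, which bounds $U$.
\qed

\section{A priori estimates}\label{secap}
\subsection{Three testing procedures}
We differentiate the three integrals in (\ref{F}) in turn, beginning with the entropy.

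\begin{lem}\label{lem1}
There is $C=C(K)>0$ such that for all $t\in(0,\tm)$,
\begin{align}
\ddt\io(u\ln u-u+1)&+d_1\io\frac{|\nabla u|^2}{u}+\io f_-(u)\ln_+u+\frac a2\io uv\ln_+u\nonumber\\
&\le-\chi\io\nabla u\cdot\nabla v+C\Big(1+\io u+\io v\Big).\label{e1}
\end{align}
\end{lem}
\proof
Multiplying the first equation by $\ln u$, we find that
\[
\ddt\io(u\ln u-u+1)+d_1\io\frac{|\nabla u|^2}{u}
=-\chi\io\nabla u\cdot\nabla v+\io f(u)\ln u+\io v(\rho-au)\ln u.
\]
For $s\in(0,1]$, (\ref{K}) gives $f(s)\ln s\le Ks|\ln s|\le K$, and clearly $(\rho-as)\ln s\le a$. For $s\ge1$ we have
\[
f(s)\ln s\le Ks-f_-(s)\ln s
\quad\mbox{and}\quad
(\rho-as)\ln s\le C_1-\frac a2s\ln s,
\]
where $C_1:=\sup_{s\ge1}(\rho-\frac a2s)\ln s<\infty$. These inequalities imply (\ref{e1}).
\qed

The next computation follows \cite[Section 3]{Win12}, with a boundary term retained because $\Omega$ need not be convex. We abbreviate
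\[
k_0:=\frac{d_2}{2(2+\sqrt N)^2}.
\]

\begin{lem}\label{lem2}
There is $C>0$ such that for all $t\in(0,\tm)$,
\begin{equation}\label{e2}
\frac12\ddt\io\frac{|\nabla v|^2}{v}+k_0\io\frac{|\nabla v|^4}{v^3}+\kappa\io|\nabla v|^2
\le b\io\nabla u\cdot\nabla v+\frac b2\io\frac uv|\nabla v|^2+C\io v.
\end{equation}
\end{lem}
\proof
Let $w:=\ln v$ and $h:=\sigma-\kappa v+bu$, so that $w_t=d_2(\Delta w+|\nabla w|^2)+h$. Since $\frac12\Delta|\nabla w|^2=\nabla w\cdot\nabla\Delta w+|D^2w|^2$, the function $z:=\frac12v|\nabla w|^2=\frac{|\nabla v|^2}{2v}$ satisfies
\[
z_t-d_2\Delta z=-d_2v|D^2w|^2+\nabla v\cdot\nabla h+hz.
\]
With $J:=\io v|D^2w|^2$, integration gives
\begin{align}
\frac12\ddt\io\frac{|\nabla v|^2}{v}+d_2J+\frac{3\kappa}{2}\io|\nabla v|^2
&=b\io\nabla u\cdot\nabla v+\frac b2\io\frac uv|\nabla v|^2\nonumber\\
&\quad+\frac\sigma2\io\frac{|\nabla v|^2}{v}+\frac{d_2}{2}\int_{\pO}\frac1v\frac{\partial|\nabla v|^2}{\partial\nu}.\label{e2a}
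\end{align}
Next, let $Q:=\io\frac{|\nabla v|^4}{v^3}=\io|\nabla w|^2\nabla w\cdot\nabla v$. Integrating by parts,
\[
Q=-\io v\big\{|\nabla w|^2\Delta w+2\nabla w\cdot(D^2w\,\nabla w)\big\}\le(2+\sqrt N)\,Q^{\frac12}J^{\frac12},
\]
and therefore
\begin{equation}\label{QJ}
k_0Q\le\frac{d_2}{2}J.
\end{equation}
Because $D^2\sqrt v=\frac12\sqrt v\,(D^2w+\frac12\nabla w\otimes\nabla w)$, this also shows that $\io|D^2\sqrt v|^2\le C_1J$.

Since $\frac{\partial v}{\partial\nu}=0$, we have $\frac{\partial|\nabla v|^2}{\partial\nu}\le C_2|\nabla v|^2$ on $\pO$, with $C_2$ depending only on $\Omega$ (\cite[Lemma 4.2]{MS}). We apply the trace inequality $\int_{\pO}\varphi^2\le\eta\io|\nabla\varphi|^2+C(\eta)\io\varphi^2$ to the components of $\nabla\sqrt v$, with $\eta>0$ small. The last two terms in (\ref{e2a}) are then seen to be at most
\[
\frac{d_2}{4}J+C_3\io\frac{|\nabla v|^2}{v}
\le\frac{d_2}{4}J+\frac{k_0}{2}Q+\frac{C_3^2}{2k_0}\io v
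\le\frac{d_2}{2}J+\frac{C_3^2}{2k_0}\io v.
\]
Using (\ref{QJ}) once more, we arrive at (\ref{e2}).
\qed

The term $\io\frac uv|\nabla v|^2$ in (\ref{e2}) will be compensated by the mixed integral in (\ref{F}). Here the repulsive sign of the taxis is essential. We fix
\begin{equation}\label{V}
V:=1+\frac4\chi\Big\{d_2+\frac{(d_1+d_2)^2}{2d_1}\Big\}.
\end{equation}

\begin{lem}\label{lem3}
For all $t\in(0,\tm)$,
\begin{align}
\ddt\io u\ln(v+V)+\frac{3\chi}{4}\io\frac{u|\nabla v|^2}{v+V}
&\le\frac{d_1}{2}\io\frac{|\nabla u|^2}{u}+b\io u^2\nonumber\\
&\quad+|\sigma|\io u+\io(K+\rho v)\ln(v+V).\label{e3}
\end{align}
\end{lem}
\proof
Using both equations and integrating by parts, we obtain
\begin{align*}
\ddt\io u\ln(v+V)
&=-(d_1+d_2)\io\frac{\nabla u\cdot\nabla v}{v+V}-\chi\io\frac{u|\nabla v|^2}{v+V}+d_2\io\frac{u|\nabla v|^2}{(v+V)^2}\\
&\quad+\io\big(f(u)-auv+\rho v\big)\ln(v+V)+\io\frac{uv}{v+V}(\sigma-\kappa v+bu).
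\end{align*}
By Young's inequality and (\ref{V}), the sum of the first and third terms on the right is at most
\[
\frac{d_1}{2}\io\frac{|\nabla u|^2}{u}+\Big\{d_2+\frac{(d_1+d_2)^2}{2d_1}\Big\}\io\frac{u|\nabla v|^2}{(v+V)^2}
\le\frac{d_1}{2}\io\frac{|\nabla u|^2}{u}+\frac\chi4\io\frac{u|\nabla v|^2}{v+V}.
\]
In the last two integrals we use $f\le K$, $\ln(v+V)\ge0$ and $\frac{v}{v+V}\le1$.
\qed

\subsection{An inequality for the coupled functional}
Let $\F$ be given by (\ref{F}) and (\ref{V}). All its summands are nonnegative, and $\F\ge1$. Since the ratio of $s\ln(s+e)$ to $s\ln s-s+2$ is bounded on $(0,\infty)$, there is $C>0$ such that
\begin{equation}\label{ent}
\io u\ln(u+e)\le C\F(t)\qquad\mbox{for all }t\in(0,\tm).
\end{equation}
The corresponding dissipation rate is
\begin{align}
\D(t):={}&\io\frac{|\nabla u|^2}{u}+\io\frac{|\nabla v|^4}{v^3}+\io\frac{u|\nabla v|^2}{v+V}+\kappa\io|\nabla v|^2\nonumber\\
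&+\io f_-(u)\ln_+u+\io uv\ln_+u.\label{D}
\end{align}
The following lemma is the main estimate of the paper. It holds in every dimension.

\begin{lem}\label{lemF}
For each $M>0$ there is $C=C(K,M)>0$ such that
\begin{equation}\label{main}
\F'(t)+\frac1C\F^2(t)+\frac1C\D(t)\le C\io u^2+C
\end{equation}
at every time $t\in(0,\tm)$ at which $\io u+\io v\le M$.
\end{lem}
\proof
We add (\ref{e1}), (\ref{e3}) and $\frac\chi b$ times (\ref{e2}). The integrals $\io\nabla u\cdot\nabla v$ cancel, and the term (\ref{prod}) remains on the right. On the set $\{v\ge4V\}$ we have
\[
\frac\chi2\,\frac uv|\nabla v|^2\le\frac{5\chi}{8}\,\frac{u|\nabla v|^2}{v+V}.
\]
On the set $\{v<4V\}$, Young's inequality gives
\[
\frac\chi2\,\frac uv|\nabla v|^2
\le\frac{\chi k_0}{2b}\,\frac{|\nabla v|^4}{v^3}+\frac{\chi b}{8k_0}\,u^2v
\le\frac{\chi k_0}{2b}\,\frac{|\nabla v|^4}{v^3}+\frac{\chi bV}{2k_0}\,u^2.
\]
Since $\frac{3\chi}{4}-\frac{5\chi}{8}=\frac\chi8$, we conclude that
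\begin{equation}\label{m1}
\F'+C_1\D\le C_2\io u^2+C_2+\io(K+\rho v)\ln(v+V),
\end{equation}
where $C_1:=\min\{\frac{d_1}{2},\frac{\chi k_0}{2b},\frac\chi8,\frac\chi b,1,\frac a2\}$ and $C_2=C_2(K,M)$.

By the Cauchy--Schwarz inequality,
\begin{equation}\label{m2}
\io\frac{|\nabla v|^2}{v}\le\Big(\io v\Big)^{\frac12}\Big(\io\frac{|\nabla v|^4}{v^3}\Big)^{\frac12}\le\sqrt{M\D}.
\end{equation}
Applying the Gagliardo--Nirenberg inequality
\[
\io|\varphi|^{2+\frac4N}\le C\|\varphi\|_{W^{1,2}(\Omega)}^2\|\varphi\|_{L^2(\Omega)}^{\frac4N}
\]
to $\varphi=\sqrt v$, we therefore obtain
\begin{equation}\label{m3}
\io(K+\rho v)\ln(v+V)\le C_3+C_3\io v^{1+\frac2N}\le C_4+C_4\sqrt{\D}\le\frac{C_1}{4}\D+C_5.
\end{equation}
It remains to estimate $\F^2$. The elementary inequality
\begin{equation}\label{young}
\xi\eta\le\xi\ln\xi-\xi+e^\eta\qquad(\xi>0,\ \eta\in\R)
\end{equation}
shows that $\io u\ln(v+V)\le\io u\ln u+\io(v+V)$. Moreover,
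\[
\io u\ln u\le\io u^{\frac32}\le\sqrt M\,\|u\|_{L^2(\Omega)}.
\]
Together with (\ref{m2}), this yields $\F^2\le C_6(1+\io u^2+\D)$. We multiply this inequality by $\frac{C_1}{4C_6}$ and add it to (\ref{m1}). In view of (\ref{m3}), the result is (\ref{main}).
\qed

\section{Boundedness in the plane. Proof of Theorem \ref{theo1}}
In this section $N=2$, so that $q=3$, and $f$ satisfies (\ref{f0}) and (\ref{f1}). We begin with a functional inequality in the spirit of the logarithmic interpolation inequality in \cite{BHN}.

\begin{lem}\label{lemlog}
There is $C>0$ such that every positive $\varphi\in C^1(\bO)$ satisfies
\begin{equation}\label{log}
\io\varphi^2\ln(\varphi+e)\le C\Big\{\io\varphi\ln(\varphi+e)\Big\}\Big\{\io\frac{|\nabla\varphi|^2}{\varphi}+\io\varphi\Big\}.
\end{equation}
\end{lem}
\proof
The function $\psi:=\varphi\ln^{\frac12}(\varphi+e)$ satisfies $|\nabla\psi|\le\frac32\ln^{\frac12}(\varphi+e)|\nabla\varphi|$. By the Cauchy--Schwarz inequality, $\|\psi\|_{W^{1,1}(\Omega)}^2$ is thus bounded by a multiple of the right-hand side of (\ref{log}). The claim follows from the embedding $W^{1,1}(\Omega)\hookrightarrow L^2(\Omega)$.
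\qed

To prove boundedness and (\ref{abs}) at the same time, we work on a sliding time interval. Fix $M>0$ and $\tau\in(0,1]$. In the next four lemmata we assume that
\begin{equation}\label{win}
t_j:=t_0+j\tau,\qquad [t_0,t_5]\subset(0,\tm),\qquad \io u+\io v\le M\quad\mbox{on }[t_0,t_5].
\end{equation}
Constants may now depend on $f$, $M$ and $\tau$, but not on $t_0$ or on the solution.

The damping does not immediately bound $\io u^2$ in (\ref{main}), but it does so up to a factor $\F$.

\begin{lem}\label{lemFb}
Under (\ref{win}), there is $C>0$ such that
\begin{equation}\label{Fb}
\sup_{t\in[t_1,t_5]}\F(t)+\int_{t_1}^{t_5}\!\io u^2\ln(u+e)+\int_{t_1}^{t_5}\!\io\frac{|\nabla v|^4}{v^3}\le C.
\end{equation}
\end{lem}
\proof
By (\ref{f1}), there is $C_1>0$ such that $\frac{s^2}{\ln(s+e)}\le C_1(f_-(s)+1)$ for all $s\ge0$. Integrating (\ref{mass1}), we see that
\begin{equation}\label{h}
h(t):=\io\frac{u^2}{\ln(u+e)}\qquad\mbox{satisfies}\qquad\int_{t_0}^{t_5}h\le C_2.
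\end{equation}
Lemma \ref{lemlog} and (\ref{ent}) give
\begin{equation}\label{u2log}
\io u^2\ln(u+e)\le C_3\F\cdot(\D+1)\qquad\mbox{on }[t_0,t_5].
\end{equation}
For $A>0$ we split $\Omega$ according to whether or not $\ln(u+e)\le A\F(t)$. This shows that
\[
\io u^2\le A\F h+\frac1{A\F}\io u^2\ln(u+e)\le A\F h+\frac{C_3}{A}(\D+1).
\]
Let $C_4$ be the constant in (\ref{main}), and choose $A:=2C_3C_4^2$. Since $\F\ge1$, we obtain
\begin{equation}\label{odi}
\F'+\frac1{C_4}\F^2+\frac1{2C_4}\D\le g\F\qquad\mbox{on }[t_0,t_5],
\end{equation}
where $g:=C_5(h+1)$. By (\ref{h}), $\int_{t_0}^{t_5}g\le C_6$. According to (\ref{odi}), the function $z:=1/\F$ satisfies $z'+gz\ge\frac1{C_4}$. Hence
\[
z(t)\ge\frac{t-t_0}{C_4}e^{-C_6}\ge\frac{\tau}{C_4}e^{-C_6}\qquad\mbox{for all }t\in[t_1,t_5],
\]
which bounds $\F$ on $[t_1,t_5]$. Integrating (\ref{odi}) then bounds $\int_{t_1}^{t_5}\D$, and (\ref{Fb}) follows from (\ref{D}) and (\ref{u2log}).
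\qed

By (\ref{Fb}), $\sqrt v$ is bounded in $W^{1,2}(\Omega)$ on $[t_1,t_5]$. Consequently, for each $p<\infty$,
\begin{equation}\label{vp}
\|v(\cdot,t)\|_{L^p(\Omega)}\le C(p)\qquad\mbox{for all }t\in[t_1,t_5].
\end{equation}
We have no bound for $p=\infty$ yet. The logarithm in the second term of (\ref{Fb}) makes up for this in the next step.

\begin{lem}\label{lemv}
Under (\ref{win}), there is $C>0$ such that
\begin{equation}\label{v4}
\int_{t_2}^{t_5}\!\io|\nabla v|^4\le C.
\end{equation}
\end{lem}
\proof
Let $y(t):=\io v^2+\io|\nabla v|^2>0$. Testing the second equation with $v-\Delta v$ and discarding nonpositive terms, we find that
\[
\frac12y'+d_2\io|\Delta v|^2\le\sigma y+b\io uv(v-\Delta v).
\]
By Young's inequality,
\begin{equation}\label{y1}
y'+d_2\io|\Delta v|^2\le C_1y+C_1\io u^2v^2.
\end{equation}
Trudinger's inequality \cite{Tru} provides $\alpha>0$ and $C_2>0$ such that $\io e^{\alpha\varphi^2}\le C_2$ whenever $\io\varphi^2+\io|\nabla\varphi|^2\le1$. Taking $\xi=u^2$ and $\eta=\alpha v^2/y$ in (\ref{young}), we get
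\[
\frac\alpha y\io u^2v^2\le2\io u^2\ln(u+e)+C_2.
\]
Thus (\ref{y1}) becomes
\begin{equation}\label{y2}
y'+d_2\io|\Delta v|^2\le C_3\Big\{1+\io u^2\ln(u+e)\Big\}\,y.
\end{equation}
Since $|\nabla v|^2\le\frac{|\nabla v|^4}{v^3}+v^3$, (\ref{Fb}) and (\ref{vp}) bound $\int_{t_1}^{t_2}y$. Hence $y(t_*)\le C_4$ for some $t_*\in(t_1,t_2)$. Gronwall's lemma, (\ref{y2}) and (\ref{Fb}) now yield
\[
\sup_{t\in[t_2,t_5]}y(t)+\int_{t_2}^{t_5}\!\io|\Delta v|^2\le C_5.
\]
Finally, the Gagliardo--Nirenberg inequality and elliptic regularity for the Neumann Laplacian give $\io|\nabla v|^4\le C_6\,y\,(\io|\Delta v|^2+y)$. This proves (\ref{v4}).
\qed

In two dimensions, (\ref{v4}) suffices to propagate an $L^2$ bound for $u$.

\begin{lem}\label{lemu2}
Under (\ref{win}), there is $C>0$ such that $\io u^2\le C$ on $[t_3,t_5]$.
\end{lem}
\proof
Testing the first equation with $u$ gives
\[
\ddt\io u^2+d_1\io|\nabla u|^2\le\frac{\chi^2}{d_1}\io u^2|\nabla v|^2+2\io u(K+\rho v).
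\]
On $[t_2,t_5]$, the last term is at most $\io u^2+C_1$ by (\ref{vp}). By the H\"older and Gagliardo--Nirenberg inequalities,
\[
\io u^2|\nabla v|^2\le C_2\|\nabla v\|_{L^4(\Omega)}^2\big(\|\nabla u\|_{L^2(\Omega)}+\|u\|_{L^2(\Omega)}\big)\|u\|_{L^2(\Omega)}.
\]
Young's inequality therefore leads to
\[
\ddt\io u^2\le C_3\Big\{1+\io|\nabla v|^4\Big\}\io u^2+C_1\qquad\mbox{on }[t_2,t_5].
\]
By (\ref{Fb}), we have $\io u^2\le C_4$ at some time in $(t_2,t_3)$. The claim follows from Gronwall's lemma and (\ref{v4}).
\qed

We can now bound the quantity in (\ref{ext}).

\begin{lem}\label{lemfin}
Under (\ref{win}), there is $C=C(M,\tau)>0$ such that
\[
\|u(\cdot,t_5)\|_{L^\infty(\Omega)}+\|v(\cdot,t_5)\|_{W^{1,3}(\Omega)}\le C.
\]
\end{lem}
\proof
By Lemma \ref{lemu2} and (\ref{vp}) with $p=6$, the function $v(\sigma-\kappa v+bu)$ is bounded in $L^{3/2}(\Omega)$ on $[t_3,t_5]$. For $t\in[t_4,t_5]$, Duhamel's formula and (\ref{heat}) thus give
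\[
\|\nabla v(\cdot,t)\|_{L^3(\Omega)}\le C_1\tau^{-\frac12}\|v(\cdot,t-\tau)\|_{L^3(\Omega)}+C_1\int_{t-\tau}^t(t-s)^{-\frac56}\,ds\le C_2.
\]
So $v$ is bounded in $W^{1,3}(\Omega)$ on $[t_4,t_5]$, and Lemma \ref{lemcond} applies on this interval.
\qed

{\sc Proof} of Theorem \ref{theo1}.\quad
By (\ref{mass2}), there is $M>0$ such that $\io u+\io v\le M$ on $(0,\tm)$. Let $\tau:=\min\{1,\frac16\tm\}$. For each $t\in(5\tau,\tm)$ we apply Lemma \ref{lemfin} with $t_0:=t-5\tau$. This bounds $\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,3}(\Omega)}$ uniformly in $t$, so that $\tm=\infty$ by (\ref{ext}). As $W^{1,3}(\Omega)\hookrightarrow L^\infty(\Omega)$ and the solution is continuous on $\bO\times[0,5\tau]$, it is bounded in $\Omega\times(0,\infty)$.

Again by (\ref{mass2}), for all sufficiently large $t$ we have
\[
\io u+\io v\le M_\infty:=\frac{1}{\min\{a,b\}}\Big(1+\frac L\delta\Big).
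\]
Since $M_\infty$ does not depend on $(u_0,v_0)$, Lemma \ref{lemfin} with $M=M_\infty$ and $\tau=1$ gives (\ref{abs}).
\qed

\section{Weak solutions in arbitrary dimension. Proof of Theorem \ref{theo2}}\label{secweak}
We use the following notion of solution.

\begin{defi}\label{defw}
A pair of nonnegative functions $u,v\in L^1_{loc}([0,\infty);W^{1,1}(\Omega))$ is a {\em global weak solution} of (\ref{sys}), (\ref{ibc}) if $u|\nabla v|$, $f(u)$, $uv$ and $\kappa v^2$ belong to $L^1_{loc}(\bO\times[0,\infty))$, and if
\begin{align}
-\int_0^\infty\!\!\io u\varphi_t-\io u_0\varphi(\cdot,0)
&=-\int_0^\infty\!\!\io(d_1\nabla u+\chi u\nabla v)\cdot\nabla\varphi\nonumber\\
&\quad+\int_0^\infty\!\!\io\big(f(u)-auv+\rho v\big)\varphi\label{w1}
\end{align}
and
\begin{equation}\label{w2}
-\int_0^\infty\!\!\io v\varphi_t-\io v_0\varphi(\cdot,0)
=-d_2\int_0^\infty\!\!\io\nabla v\cdot\nabla\varphi+\int_0^\infty\!\!\io v(\sigma-\kappa v+bu)\varphi
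\end{equation}
hold for all $\varphi\in C_0^\infty(\bO\times[0,\infty))$.
\end{defi}

We now work under the hypotheses of Theorem \ref{theo2}, and constants may depend on $f$ and on the initial data. For $\eps\in(0,1)$ we put
\[
f_\eps(s):=f(s)-\eps s^{q},\qquad q=N+1.
\]
All the $f_\eps$ satisfy (\ref{f0}), and they satisfy (\ref{K}) with one common constant $K$. Let $(\ue,\ve)$ be the solution given by Lemma \ref{lemloc} when $f$ is replaced by $f_\eps$. We denote the corresponding quantities (\ref{F}) and (\ref{D}) by $\F_\eps$ and $\D_\eps$.

\begin{lem}\label{lemglob}
For each $\eps\in(0,1)$, the solution $(\ue,\ve)$ is global.
\end{lem}
\proof
Suppose that its maximal existence time $T$ is finite. Since $(f_\eps)_-(s)\ge\eps s^q-K$, (\ref{mass1}) shows that
\[
g(t):=\big\||\sigma|+b\ue(\cdot,t)\big\|_{L^q(\Omega)}
\]
belongs to $L^q((0,T))$. By Duhamel's formula and (\ref{heat}),
\[
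\|\ve(\cdot,t)\|_{L^\infty(\Omega)}\le\|v_0\|_{L^\infty(\Omega)}+C_1\int_0^t(t-s)^{-\frac N{2q}}g(s)\|\ve(\cdot,s)\|_{L^\infty(\Omega)}\,ds.
\]
As $\frac N{2q}\cdot\frac q{q-1}=\frac12$, H\"older's inequality gives
\[
\|\ve(\cdot,t)\|_{L^\infty(\Omega)}^q\le C_2+C_2\int_0^tg^q(s)\|\ve(\cdot,s)\|_{L^\infty(\Omega)}^q\,ds.
\]
By Gronwall's lemma, $\ve$ is bounded in $\Omega\times(0,T)$. Another application of (\ref{heat}) yields
\[
\|\nabla\ve(\cdot,t)\|_{L^q(\Omega)}\le C_3t^{-\frac12}+C_3\int_0^t(t-s)^{-\frac12}\big(1+g(s)\big)\,ds,
\]
and the right-hand side is bounded on $(\frac T2,T)$ because $q>2$. By (\ref{mass2}) and Lemma \ref{lemcond}, $\ue$ then remains bounded as $t\nearrow T$. This contradicts (\ref{ext}).
\qed

Under (\ref{f2}), the integral on the right of (\ref{main}) is absorbed by the dissipation.

\begin{lem}\label{lemunif}
There is $C>0$ such that for all $\eps\in(0,1)$ and $T>0$,
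\begin{equation}\label{unif}
\F_\eps(T)\le C\qquad\mbox{and}\qquad\int_0^T\D_\eps\le C(1+T).
\end{equation}
\end{lem}
\proof
By (\ref{mass2}), there is $M>0$ with $\io\ue+\io\ve\le M$ for all $t>0$ and $\eps\in(0,1)$. Hence (\ref{main}) holds with a constant $C_1$ independent of $\eps$. Since $(f_\eps)_-\ge f_-$, (\ref{f2}) provides $C_2>0$ such that
\[
C_1s^2\le\frac1{2C_1}(f_\eps)_-(s)\ln_+s+C_2\qquad\mbox{for all }s>0\mbox{ and }\eps\in(0,1).
\]
Therefore
\[
\F_\eps'+\frac1{C_1}\F_\eps^2+\frac1{2C_1}\D_\eps\le C_1+C_2|\Omega|\qquad\mbox{for all }t>0.
\]
Because $v_0>0$ in $\bO$, the function $\F_\eps$ is continuous at $t=0$, and $\F_\eps(0)$ does not depend on $\eps$. An ODE comparison and an integration give (\ref{unif}).
\qed

These bounds prevent concentration in the reaction terms. We write $\Omega_T:=\Omega\times(0,T)$.

\begin{lem}\label{lemui}
For each $T>0$, the families $(\ue\ve)_{\eps\in(0,1)}$, $(f_\eps(\ue))_{\eps\in(0,1)}$ and $(\kappa\ve^2)_{\eps\in(0,1)}$ are uniformly integrable over $\Omega_T$.
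\end{lem}
\proof
By (\ref{unif}), $\sqrt{\ve}$ is bounded in $L^\infty((0,T);W^{1,2}(\Omega))$. So $(\ve)$ is bounded in $L^{1+\frac2N}(\Omega_T)$, and hence uniformly integrable. Let $E\subset\Omega_T$ be measurable and let $\Lambda>1$. Splitting $E$ at the level $\ue=\Lambda$ and using the last two terms in (\ref{D}), we find that
\[
\iint_E\ue\ve\le\Lambda\iint_E\ve+\frac{C(1+T)}{\ln\Lambda}
\]
and
\[
\iint_E|f_\eps(\ue)|\le\Big\{K+\Lambda^q+\max_{[0,\Lambda]}|f|\Big\}|E|+\frac{C(1+T)}{\ln\Lambda}.
\]
Taking first $\Lambda$ large and then $|E|$ small proves the claim for the first two families.

If $\kappa>0$, then $(\nabla\ve)$ is bounded in $L^2(\Omega_T)$ by (\ref{unif}). Together with the mass bound, the Gagliardo--Nirenberg inequality then bounds $(\ve)$ in $L^{2+\frac2N}(\Omega_T)$.
\qed

{\sc Proof} of Theorem \ref{theo2}.\quad
Let $T>0$. By (\ref{unif}) and the mass bound, $(\sqrt{\ue})$ and $(\sqrt{\ve})$ are bounded in $L^2((0,T);W^{1,2}(\Omega))$. Hence $(\ue)$ and $(\ve)$ are bounded in $L^1((0,T);W^{1,1}(\Omega))$. We factor the taxis flux as
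\begin{equation}\label{flux}
\ue\nabla\ve=2\sqrt{\ue(\ve+V)}\,Z_\eps,\qquad Z_\eps:=\sqrt{\ue}\,\nabla\sqrt{\ve+V}.
\end{equation}
The third term in (\ref{D}) bounds $(Z_\eps)$ in $L^2(\Omega_T)$. By Lemma \ref{lemui}, the flux and all reaction terms are thus bounded in $L^1(\Omega_T)$.

Fix an integer $k>\frac N2+1$, so that $W^{k,2}(\Omega)\hookrightarrow W^{1,\infty}(\Omega)$. The equations show that $(u_{\eps t})$ and $(v_{\eps t})$ are bounded in $L^1((0,T);(W^{k,2}(\Omega))^\star)$. The Aubin--Lions--Simon lemma \cite[Corollary 4]{Simon} and a diagonal argument give a sequence $\eps=\eps_j\searrow0$ and nonnegative functions $u$ and $v$ such that for every $T>0$,
\[
\ue\to u\quad\mbox{and}\quad\ve\to v\qquad\mbox{in }L^1(\Omega_T)\mbox{ and a.e.\ in }\Omega_T.
\]
In particular, $\sqrt{\ue}\to\sqrt u$ and $\sqrt{\ve}\to\sqrt v$ in $L^2(\Omega_T)$, and their gradients converge weakly in $L^2(\Omega_T)$. It follows that $\nabla\ue\wto\nabla u$ and $\nabla\ve\wto\nabla v$ in $L^1(\Omega_T)$. By Lemma \ref{lemui} and Vitali's theorem,
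\[
\ue\ve\to uv,\qquad f_\eps(\ue)\to f(u)\qquad\mbox{and}\qquad\kappa\ve^2\to\kappa v^2\qquad\mbox{in }L^1(\Omega_T).
\]

It remains to identify the limit of the flux. Since $|\nabla\sqrt{\ve+V}|\le|\nabla\sqrt{\ve}|$, we have $\nabla\sqrt{\ve+V}\wto\nabla\sqrt{v+V}$ in $L^2(\Omega_T)$. Hence $Z_\eps\wto\sqrt u\,\nabla\sqrt{v+V}$ in $L^1(\Omega_T)$, and by boundedness also in $L^2(\Omega_T)$. The factor $\sqrt{\ue(\ve+V)}$ in (\ref{flux}) converges strongly in $L^2(\Omega_T)$, because its square converges in $L^1(\Omega_T)$. Therefore
\[
\ue\nabla\ve\wto u\nabla v\qquad\mbox{in }L^1(\Omega_T).
\]
We may thus pass to the limit in the weak form of the approximate problems, which gives (\ref{w1}) and (\ref{w2}). Finally, (\ref{wreg}) follows from (\ref{ent}) and (\ref{unif}) by Fatou's lemma and weak lower semicontinuity.
\qed

\end{document}
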